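\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\begin{document}

\title{Complete leading-order amplitudes for the $Z'$-mediated top quark decays $t\to q\gamma,\ qg,\ qZ,\ qh$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing calculations of rare top decays induced by a heavy $Z'$ boson neglect its coupling to the Higgs doublet. Gauge invariance of the top Yukawa interaction fixes this coupling, and we show that it enters every channel at leading order in $1/m_{Z'}^2$. For $t\to q\gamma,qg$ ($q=u,c$) we obtain the complete one-loop amplitudes in closed form. In five standard $Z'$ models the rates are three times smaller than those from the $Z'$ loop alone. For $t\to qh$, previously thought to need a GIM-like cancellation, we prove that the one-loop amplitude is finite if and only if the gauge invariance condition holds, and we compute it for arbitrary $Z'$ mass. At the $4.5$ TeV benchmark of earlier work, Br$(t\to ch)=(0.6\text{--}9)\times10^{-12}$ and Br$(t\to cZ)=(0.3\text{--}1.8)\times10^{-8}$, up to three and six orders of magnitude above the standard model. We also derive optimal lower bounds on the three loop-induced rates in terms of Br$(t\to qZ)$.
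\end{abstract}

\maketitle

\section{Introduction}

Flavor changing neutral decays of the top quark are almost absent in the standard model (SM), because of the Glashow-Iliopoulos-Maiani (GIM) mechanism. The SM branching ratios of $t\to c\gamma$, $cg$, $cZ$ and $ch$ are about $4.6\times10^{-14}$, $4.6\times10^{-12}$, $10^{-14}$ and $3\times10^{-15}$~\cite{AN,AS}. The LHC limits are much weaker, near $10^{-4}$ for $t\to cZ$~\cite{ATLAS}. A neutral gauge boson $Z'$ with family dependent charges is one of the simplest new sources of these transitions~\cite{LP}.

Cordero-Cid, Tavares-Velasco and Toscano~\cite{CTT} computed the $Z'$ loop for $t\to c\gamma$ and $t\to cg$. They neglected $Z$--$Z'$ mixing because the angle is below $10^{-3}$, and expected $t\to cZ$ to be more suppressed. Aranda \emph{et al.}~\cite{Aranda} evaluated the same loop for $t\to q\gamma,qg$ in five models, and found rates comparable with the SM ones for $m_{Z'}=4.5$ TeV. They left $t\to qZ$ and $t\to qh$ open, reporting that finite amplitudes would need a GIM-like condition on the couplings, which would strongly suppress the rates.

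Here we show that the mixing cannot be neglected, however heavy the $Z'$ is. It gives the $Z$ a flavor changing coupling of order $m_Z^2/m_{Z'}^2$, and the $Z$ loop carries no further suppression. It is therefore as large as the $Z'$ loop. Moreover, the mixing is fixed by the axial $Z'\bar tt$ coupling, so no new parameter appears. Our results are:
\begin{enumerate}
\item the complete amplitudes for $t\to q\gamma,qg$, Eqs.~(\ref{Fexact}) and (\ref{A});
\item a necessary and sufficient condition for the $t\to qh$ amplitude to be finite, Eq.~(\ref{pole}), and the amplitude itself, Eqs.~(\ref{Y}) and (\ref{H});
\item optimal lower bounds on these three rates relative to $t\to qZ$, Eq.~(\ref{bounds}).
\end{enumerate}

Several ingredients are known. Mixing-induced flavor changing $Z$ couplings, and their effects on lepton and meson decays, were studied in Refs.~\cite{LP,BDG}; our tree-level $t\to qZ$ rate is a direct application. The relation between axial couplings and the Higgs charge was stressed for dark matter mediators in Ref.~\cite{KSSV}. The $Z$ loop in $t\to c\gamma,cg$ was computed for models with vector-like quarks in Ref.~\cite{AN}. Coupling sum rules were used to obtain finite penguin amplitudes for meson decays in Ref.~\cite{BG}. To our knowledge, results 1--3 are new.

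Section II sets up the model and its sum rules. The amplitudes are derived in Sec.~III and evaluated in Sec.~IV. Section V concludes, and the Appendix contains the two-boson diagrams and the loop integrals.

\section{Theoretical framework}

We add to the SM, with its single Higgs doublet, a $U'(1)$ gauge field $X$ with mass parameter $M$. In the unitary gauge the relevant terms are
\begin{equation}\label{L}
{\cal L}\supset X_\alpha\sum_{i,j}\bar f_i\gamma^\alpha(\Omega_L^{ij}P_L+\Omega_R^{ij}P_R)f_j+\frac12M^2X^2+\frac12(v+h)^2(b_Z\hat Z+\Omega_HX)^2 .
\end{equation}
Here $\Omega_{L,R}$ are Hermitian, $\hat Z$ is the SM field, $b_Z=g/(2\cos\theta_W)$, and $\Omega_H$ is the $U'(1)$ coupling of the conjugate Higgs doublet. The top Yukawa interaction is $U'(1)$ invariant precisely when
\begin{equation}\label{GI}
\Omega_H=\Delta\equiv\Omega_L^{tt}-\Omega_R^{tt}.
\end{equation}
Kinetic mixing is covered as well: removing it shifts all $X$ couplings by a multiple of hypercharge, which leaves $\Omega_H-\Delta$ unchanged. References~\cite{CTT,Aranda} correspond to $\Omega_H=0$, although $\Delta\neq0$ in all five models of Table~\ref{charges}. We keep $\Omega_H$ free until Eq.~(\ref{GI}) is needed.

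As in those references, we keep one flavor changing vertex and include no new particle other than the $Z'$. We set $m_q=0$ and define
\begin{equation}
r_Z=m_Z^2/m_t^2,\qquad s=m_h^2/m_t^2,\qquad \rho=M^2/m_t^2 .
\end{equation}

\begin{table}[h]
\caption{Up-type charges of the models used in Ref.~\cite{Aranda}. The diagonal couplings are $\Omega_{L,R}^{tt}=\Omega_{L,R}^{qq}=-g_2Q_{L,R}$, with $g_2=2b_Z$ for $Z_S$ and $g_2=2b_Z\sqrt{5/3}\,\sin\theta_W$ otherwise.}\label{charges}
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $Z_S$ & $Z_{LR}$ & $Z_\chi$ & $Z_\psi$ & $Z_\eta$\\\hline
$Q_L$ & $0.3456$ & $-0.08493$ & $-1/\sqrt{40}$ & $1/\sqrt{24}$ & $-1/\sqrt{15}$\\
$Q_R$ & $-0.1544$ & $0.5038$ & $1/\sqrt{40}$ & $-1/\sqrt{24}$ & $1/\sqrt{15}$\\\hline
\end{tabular}
\end{table}

The two chiralities of $q$ do not interfere. For a left-handed $q$, write the couplings as vectors in the $(\hat Z,X)$ plane:
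\begin{gather}
\omega=(0,\Omega_L^{qt}),\quad g_L=(\zeta b_Z,\Omega_L^{tt}),\quad g_R=((\zeta-1)b_Z,\Omega_R^{tt}),\quad g_q=(\zeta b_Z,\Omega_L^{qq}),\nonumber\\
b=(b_Z,\Omega_H),\qquad a=g_L-g_R=(b_Z,\Delta),\qquad \delta=g_L-g_q,
\end{gather}
with $\zeta=\zeta_L\equiv1-\frac43\sin^2\theta_W$. Parity, combined with $\hat Z\to-\hat Z$, gives the amplitudes for a right-handed $q$ through
\begin{equation}\label{mirror}
\Omega_L\leftrightarrow\Omega_R,\qquad(\Delta,\Omega_H)\to(-\Delta,-\Omega_H),\qquad\zeta\to\zeta_R\equiv\tfrac43\sin^2\theta_W .
\end{equation}

The squared mass matrix is $\mathsf M=\mathrm{diag}(0,M^2)+v^2bb^T$. Its eigenstates $V_1=Z$ and $V_2=Z'$ have squared masses $r_nm_t^2$, and a subscript $n$ on a coupling denotes its component along $V_n$. Since $\mathsf M(1,0)^T=v^2b_Zb$, the vector $\mathsf M^{-1}b$ points along $\hat Z$. It is thus orthogonal to $\omega$ and $\delta$. Also $a-b=(0,\Delta-\Omega_H)$ and $(\mathsf M^{-1})_{XX}=1/M^2$. This proves the exact sum rules
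\begin{equation}\label{SR}
\sum_n\frac{\omega_nb_n}{r_n}=0,\qquad\sum_n\frac{\delta_nb_n}{r_n}=0,\qquad\sum_n\frac{\omega_na_n}{r_n}=\frac{\Omega_L^{qt}(\Delta-\Omega_H)}{\rho}.
\end{equation}
For $\rho\gg1$ we have $m_{Z'}\simeq M$ and $m_Z\simeq b_Zv$, and the first rule gives
\begin{equation}\label{w1}
\omega_2\simeq\Omega_L^{qt},\qquad\omega_1\simeq-\Omega_L^{qt}\,\frac{\Omega_H}{b_Z}\,\frac{r_Z}{\rho},
\end{equation}
with relative corrections of order $1/\rho$.

\section{The $t\to q\gamma,\ qg,\ qZ,\ qh$ decays}

Let $p$, $p'$ and $k=p-p'$ be the momenta of $t$, $q$ and the emitted boson, and let $u$, $\bar u'$ be the quark spinors. Inside loop integrals we set $m_t=1$ and work in $4-2\epsilon$ dimensions. We write $U=\bar u'P_Ru$, $S(P)=(\slashed P-1)^{-1}$ and $G=g_LP_L+g_RP_R$. Angle brackets denote the loop integral in the Passarino-Veltman normalization, and $A_0$, $B_0$ are the usual scalar functions of squared masses. The longitudinal part of a vector propagator is handled with
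\begin{equation}\label{ward}
\bar u'\slashed lP_LS(p'-l)=-\bar u'P_R[1+S(p'-l)],\qquad
S(p-l)\slashed lGu=-Gu+aS(p-l)\gamma_5u ,
\end{equation}
both of which follow from the Dirac equation.

\subsection{Photon and gluon}

Electromagnetic gauge invariance requires
\begin{equation}
{\cal M}(t\to q_L\gamma)=F_L\,\bar u'i\sigma^{\mu\nu}k_\nu P_Ru\,\varepsilon^*_\mu=F_L\left(2p\cdot\varepsilon^*\,U-m_t\bar u'\slashed\varepsilon^*P_Lu\right).
\end{equation}
It therefore suffices to find the coefficient of $2p\cdot\varepsilon^*U$. Quark self-energies do not produce this structure, and the $V_n$--$\gamma$ self-energy vanishes for a real photon. What remains is the vertex diagram with exchange of either $V_n$.

Consider one boson, with mass ratio $r$. Assign Feynman parameters $x$, $y$ and $z=1-x-y$ to the lines with momenta $l$, $p-l$ and $p'-l$. An internal quark of mass $m_k=0$ or $1$ contributes
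\begin{equation}
-\frac{eQ_u\,\omega}{16\pi^2}\int dx\,dy\,\frac{N}{D},\qquad D=xr+(1-x)m_k^2-xy-i0 ,
\end{equation}
where $Q_u=2/3$. The $g_{\alpha\beta}$ part of the propagator gives $N=-2x(1-y)g_L+4xg_R$ for the top quark and $N=-2x(1-y)g_q$ for the light quark.

In the longitudinal part, a term in which Eq.~(\ref{ward}) cancels a quark propagator gives only the $\slashed\varepsilon^*$ structure. Nothing else is left for the light quark. For the top quark the term $(a/r)\,\bar u'P_RS(p'-l)\slashed\varepsilon^*S(p-l)\gamma_5u$ survives, and adds $a(xy+x-1)/r=a(x-D/r)$ to $N$. Hence, for any $M$,
\begin{equation}\label{Fexact}
F_L=\frac{eQ_u}{16\pi^2m_t}\sum_n\omega_n\left[(K_0-2K_1)g_L-3K_0g_R+Jg_q+\frac{a}{2r}\right]_n ,
\end{equation}
where
\begin{equation}\label{KJ}
K_j(r)=\int\frac{x\,y^j\,dx\,dy}{xr+1-x-xy},\qquad J(r)=\int_0^1\frac{2(1-y)^2dy}{r-y-i0}.
\end{equation}
Closed forms are given in the Appendix. For a single boson, Eq.~(\ref{Fexact}) agrees with the form factors of Ref.~\cite{Aranda}. At $m_q=0$ these reduce to $F_1=-2(K_0-2K_1)-1/r$ and $F_2=6K_0+1/r$ for an internal top quark, and to $F_1=-2J$ for a light one.

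At large $r$ one has $K_0\simeq1/(2r)$, $K_1\simeq1/(6r)$ and $J\simeq2/(3r)$. By Eq.~(\ref{w1}), both bosons then contribute at order $1/M^2$:
\begin{equation}\label{A}
F_{L,R}=\frac{eQ_um_t}{24\pi^2M^2}\,\Omega_{L,R}^{qt}{\cal A}_{L,R},\qquad
\begin{aligned}
{\cal A}_L&=\Omega_L^{tt}+\Omega_L^{qq}-3\Omega_R^{tt}-\kappa(\zeta_L)\,\Omega_H,\\
{\cal A}_R&=\Omega_R^{tt}+\Omega_R^{qq}-3\Omega_L^{tt}+\kappa(\zeta_R)\,\Omega_H .
\end{aligned}
\end{equation}
The $Z$ loop is contained in a function of SM parameters alone,
\begin{equation}\label{kappa}
\kappa(\zeta)=\frac34+\frac32\,r_Z\big[(K_0-2K_1+J)\zeta+3K_0(1-\zeta)\big]_{r=r_Z}.
\end{equation}
The gluon amplitude follows from $eQ_u\to g_sT^a$. With $\Gamma(t\to q\gamma)=m_t^3(|F_L|^2+|F_R|^2)/16\pi$ we obtain
\begin{equation}\label{Ggam}
\Gamma(t\to q\gamma)=\frac{\alpha Q_u^2m_t^5}{2304\pi^4M^4}\sum_{P=L,R}|\Omega_P^{qt}{\cal A}_P|^2,\qquad
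\Gamma(t\to qg)=\frac{3\alpha_s}{\alpha}\,\Gamma(t\to q\gamma).
\end{equation}

\subsection{$Z$ boson}

For $\Omega_H\ne0$ this decay occurs at tree level, through $\omega_1$. Equation~(\ref{w1}) gives
\begin{equation}\label{GZ}
\Gamma(t\to qZ)=\frac{\Omega_H^2v^2m_t^3}{32\pi M^4}(1-r_Z)^2(1+2r_Z)\sum_{P=L,R}|\Omega_P^{qt}|^2 .
\end{equation}

\subsection{Higgs boson}

Write ${\cal M}(t\to q_Lh)=Y_LU$. The Higgs boson is emitted either from a top line or from an $hV_nV_{n'}$ vertex, whose Feynman rule is $2ivb_nb_{n'}g^{\alpha\beta}$. The remaining possibility, $t\to qV_n^*$ followed by one-loop $V_n$--$h$ mixing, vanishes because the flavor conserving couplings respect CP. Thus
\begin{equation}\label{Y}
Y_L=-\frac{m_t}{16\pi^2v}\bigg[\sum_n\omega_nf(r_n)+\frac{2v^2}{m_t^2}\sum_{n,n'}\omega_nb_nb_{n'}\,w(r_n,r_{n'})\bigg],
\end{equation}
where $f$ contains the diagonal couplings of $V_n$, and $w$ those of $V_{n'}$.

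\emph{One-boson diagrams.} The self-energy with an internal light quark is proportional to $\bar u'\slashed p'=0$. The vertex and self-energy with an internal top quark give
\begin{equation}
fU=\left\langle\bar u'\gamma^\alpha P_LS(p'-l)\big[S(p-l)\gamma^\beta G+\gamma^\beta GS(p')\big]u\;\frac{g_{\alpha\beta}-l_\alpha l_\beta/r}{l^2-r}\right\rangle .
\end{equation}
Define
\begin{equation}\label{Ij}
I_j(A,B,C)=\int\frac{y^j\,dx\,dy}{xA+yB+zC-xy-yzs-i0},\qquad I_j\equiv I_j(r,1,1),
\end{equation}
and note that $K_0=B_0(1;r,1)-B_0(0;r,1)$. The $g_{\alpha\beta}$ part of the vertex is
\begin{equation}
g_R\big[2B_0(0;r,1)+2B_0(1;r,1)-2-(8-2s)I_0\big]+2g_L(I_0-2I_1),
\end{equation}
and that of the self-energy is $g_R[2-4B_0(0;r,1)]$.

In the longitudinal part, the $-Gu$ term of Eq.~(\ref{ward}) gives $-g_R[A_0(r)+B_0(0;r,1)]/r$. The self-energy gives $g_R[A_0(1)+rB_0(0;r,1)]/r$, and the two cancel. In the remaining term we use $(\slashed p-\slashed l+1)\gamma_5u=-\slashed l\gamma_5u$. This leaves $a/r$ times the sum of a bubble with numerator $\bar u'\slashed lP_Lu$ and a triangle with numerator $l^2U+\bar u'\slashed lP_Lu$. Altogether,
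\begin{align}\label{f}
f(r)={}&g_R\big[2K_0-(8-2s)I_0\big]+2g_L(I_0-2I_1)\nonumber\\
&+\frac ar\Big[\tfrac12rK_0+\tfrac12B_0(0;r,1)+B_0(s;1,1)-rI_0-I_1\Big].
\end{align}

\emph{Two-boson diagrams.} Primes mark the couplings of $V_{n'}$. We show in the Appendix that, inside the sum in Eq.~(\ref{Y}),
\begin{equation}\label{w}
w(r,r')=\frac{\delta'W(r,r')+a'R(r,r')}{rr'}-T(r,r'),
\end{equation}
where
\begin{align}
W&=rB^{(0)}-\tfrac12(r+r'+s)B^{(1)},\\
R&=-\tfrac12(r+r'-s)B^{(0)}-\tfrac12A_0(r)+(r-\tfrac12)B_0(0;r,1),\\
B^{(j)}&=\int_0^1dy\,y^j\Big\{\frac1\epsilon-\ln\big[(1-y)r+yr'-y(1-y)s\big]\Big\},\\
T&=\int dx\,dy\left[\frac{N_t}{x+yr'+zr-xy-yzs}+\frac{N_q}{yr+zr'-xy-yzs-i0}\right],\\
N_t&=3g_R'+a'-\Big(2+\frac1r\Big)y\,g_L'-a'(1-y)\frac{r+r'-s}{2rr'},\qquad
N_q=g_q'\Big(1-2y-\frac{1-y}{r}\Big).\label{Ntq}
\end{align}

\emph{Finiteness.} The poles of $W$ and $R$ are $(3r-r'-s)/4\epsilon$ and $(s-r'-1)/2\epsilon$. The terms independent of $r$ drop out of Eq.~(\ref{Y}) by the first rule in Eq.~(\ref{SR}). The term $3r/4\epsilon$ drops out by the second. The only other pole is $3a/(2r\epsilon)$, in $f$. The third rule then gives
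\begin{equation}\label{pole}
Y_L\big|_{\rm pole}=-\frac{3m_t^3}{32\pi^2vM^2}\,\Omega_L^{qt}\,(\Delta-\Omega_H)\,\frac1\epsilon .
\end{equation}
\emph{For $\Omega_L^{qt}\neq0$ and any $M$, the amplitude is therefore finite if and only if Eq.~(\ref{GI}) holds.} The same is true of $Y_R$, by Eq.~(\ref{mirror}). Setting $\Omega_H=0$ leaves a divergence whenever $\Delta\ne0$, which accounts for the difficulty met in Ref.~\cite{Aranda}. The cancellation takes place between the $Z$ and the $Z'$, so it does not restrict the flavor changing couplings. From now on $\Omega_H=\Delta$.

\emph{Heavy $Z'$.} The expansion of Eq.~(\ref{Y}), carried out in the Appendix, yields
\begin{equation}\label{Gh}
Y_P=\frac{m_t^3\,\Omega_P^{qt}{\cal H}_P}{16\pi^2vM^2},\qquad\Gamma(t\to qh)=\frac{m_t(1-s)^2}{32\pi}\big(|Y_L|^2+|Y_R|^2\big),
\end{equation}
with
\begin{equation}\label{H}
{\cal H}_L=\Big[(8-2s)(\ln\rho-1+\beta)-2+\frac{6v^2\Delta^2}{m_t^2}\Big]\Omega_R^{tt}+\Big[\big(2+s-6r_Z(1-\zeta_L)\big)\ln\rho+\xi(\zeta_L)\Big]\Delta .
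\end{equation}
Here $\beta=-\int_0^1dy\ln[1-sy(1-y)]$, the function $\xi$ is given in Eq.~(\ref{xi}), and ${\cal H}_R$ follows from Eq.~(\ref{mirror}).

The logarithm can be checked in the SM effective field theory. Tree-level $X$ exchange gives $C_{qu}^{(1)}=-\Omega_L^{qt}\Omega_R^{tt}/M^2$ and $C_{Hq}^{(1)}=\Omega_L^{qt}\Delta/M^2$. With $m_h^2=\lambda v^2$ and hypercharge coupling $g_Y$, the known running~\cite{RGE} is
\begin{equation}
16\pi^2\frac{dC_{uH}}{d\ln\mu}\supset y_t(8y_t^2-4\lambda)C_{qu}^{(1)}-y_t(2y_t^2+2\lambda-4g_Y^2)C_{Hq}^{(1)} .
\end{equation}
Evolving from $M$ to $m_t$ and using $Y_L=v^2C_{uH}/\sqrt2$ reproduces every $\ln\rho$ term in Eq.~(\ref{H}).

\section{Discussion and results}

We take $m_t=173$ GeV, $\Gamma_t=1.41$ GeV and $\sin^2\theta_W=0.23122$ from Ref.~\cite{Aranda}, together with $m_Z=91.1876$ GeV, $m_h=125$ GeV, $v=246.22$ GeV, $\alpha=1/128$ and $\alpha_s=0.118$. The integrals listed in the Appendix give
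\begin{gather}
\kappa(\zeta_L)=1.354+0.945\,i,\qquad\kappa(\zeta_R)=1.258+0.421\,i,\\
{\cal H}_L=(6.956\ln\rho-8.32+12.15\Delta^2)\,\Omega_R^{tt}+(2.008\ln\rho-1.50+1.19\,i)\,\Delta,\\
{\cal H}_R=(6.956\ln\rho-8.32+12.15\Delta^2)\,\Omega_L^{tt}-(1.369\ln\rho-1.22+0.53\,i)\,\Delta .
\end{gather}

Table~\ref{BR} uses the benchmark of Ref.~\cite{Aranda}, namely $M=4.5$ TeV and $|\Omega_L^{ct}|=|\Omega_R^{ct}|=0.1216$. We adopt it for comparison only; it is not a fit to current collider or flavor data. The neglected power corrections are of order $\ln\rho/\rho\simeq1\%$. For the $t\to u$ decays, with $|\Omega_{L,R}^{ut}|=0.0121$, the $Z'$ entries are multiplied by $0.0099$.

\begin{table}[h]
\caption{Branching ratios induced by the $Z'$ at $M=4.5$ TeV. Interference with the SM amplitude is not included. The first two rows omit the mixing. The SM values are from Refs.~\cite{AN,AS}.}\label{BR}
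\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
Decay & Unit & $Z_S$ & $Z_{LR}$ & $Z_\chi$ & $Z_\psi$ & $Z_\eta$ & SM\\\hline
$t\to c\gamma$, $Z'$ loop with internal $t$ & $10^{-14}$ & 6.97 & 4.05 & 1.04 & 1.73 & 2.77 & \\
$t\to c\gamma$, $Z'$ loop with internal $t,c$ & $10^{-14}$ & 10.6 & 5.7 & 1.6 & 2.7 & 4.3 & \\\hline
$t\to c\gamma$ & $10^{-14}$ & 3.4 & 1.8 & 0.51 & 0.85 & 1.4 & 4.6\\
$t\to cg$ & $10^{-12}$ & 1.5 & 0.84 & 0.23 & 0.38 & 0.62 & 4.6\\
$t\to ch$ & $10^{-12}$ & 8.9 & 5.8 & 0.64 & 1.1 & 1.8 & $3\times10^{-3}$\\
$t\to cZ$ & $10^{-8}$ & 1.8 & 0.95 & 0.27 & 0.46 & 0.73 & $10^{-6}$\\\hline
\end{tabular}
\end{table}

Rescaled to $t\to u\gamma$, the first row becomes $(6.90,\,4.01,\,1.03,\,1.71,\,2.74)\times10^{-16}$. This matches Table II of Ref.~\cite{Aranda} to $0.3\%$, so the values tabulated there correspond to the internal top quark alone. The internal light quark raises them by a factor of about $1.5$. The $Z$ loop then divides the rate by about $3.1$ in all five models, although the mixing angle is at most about $4\times10^{-4}$. This factor persists as $M\to\infty$. The complete radiative rates are about half of those tabulated in Ref.~\cite{Aranda}.

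The two channels left open there show much larger departures from the SM. The $t\to ch$ rate is $200$ to $3000$ times its SM value and exceeds $t\to cg$ in each model. The dominant channel is $t\to cZ$, which is $10^4$ times more frequent than $t\to cg$, although still far below present sensitivity.

The $Z$ loops also lead to bounds that do not depend on the $Z'$ couplings. The diagonal couplings are real, so the imaginary parts of ${\cal A}_P$ and ${\cal H}_P$ come only from the $qZ$ intermediate state. From Eqs.~(\ref{KJ}), (\ref{kappa}) and (\ref{xi}),
\begin{equation}
{\rm Im}\,\kappa=3\pi\zeta r_Z(1-r_Z)^2,\qquad
{\rm Im}\,\xi=2\pi\zeta r_Z\int_0^{1-r_Z}\frac{1-r_Z-(1-2r_Z)y}{r_Z+(1-s)y}\,dy\simeq1.72\,\zeta .
\end{equation}
Since $\zeta_R<\zeta_L$, both chiralities satisfy $|{\cal A}_P|\ge|\Delta|\,{\rm Im}\,\kappa(\zeta_R)$ and $|{\cal H}_P|\ge|\Delta|\,{\rm Im}\,\xi(\zeta_R)$. Dividing Eqs.~(\ref{Ggam}) and (\ref{Gh}) by Eq.~(\ref{GZ}), we find at leading order, for every heavy $Z'$ with $\Delta\neq0$,
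\begin{align}\label{bounds}
\frac{{\rm Br}(t\to q\gamma)}{{\rm Br}(t\to qZ)}&\ge c_\gamma\equiv\frac{\alpha Q_u^2\zeta_R^2\,m_t^2\,r_Z^2(1-r_Z)^2}{8\pi v^2(1+2r_Z)}\simeq1.7\times10^{-7},\nonumber\\
\frac{{\rm Br}(t\to qg)}{{\rm Br}(t\to qZ)}&\ge\frac{3\alpha_s}{\alpha}\,c_\gamma\simeq7.6\times10^{-6},\\
\frac{{\rm Br}(t\to qh)}{{\rm Br}(t\to qZ)}&\ge\frac{m_t^4(1-s)^2\,[{\rm Im}\,\xi(\zeta_R)]^2}{256\pi^4v^4(1-r_Z)^2(1+2r_Z)}\simeq7.7\times10^{-7}.\nonumber
\end{align}
These are analogues of the unitarity bound on $K_L\to\mu^+\mu^-$~\cite{MRS}. They cannot be improved within Eq.~(\ref{L}), because all three are attained together. To see this, fix $\Delta$ and set $\Omega_L^{qt}=0$. Then choose $\Omega_L^{tt}$ so that ${\rm Re}\,{\cal H}_R=0$, and finally $\Omega_R^{qq}$ so that ${\rm Re}\,{\cal A}_R=0$. The $Z'$ loop alone gives no such bound on the radiative rates, since its contribution can be tuned to zero.

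\section{Final remarks}

A $Z'$ with an axial coupling to the top quark must couple to the Higgs doublet if the top Yukawa interaction is to be gauge invariant. Including that coupling changes the $t\to q\gamma,qg$ amplitudes by terms of order one, makes the $t\to qh$ amplitude finite, and opens $t\to qZ$ at tree level. All four rates then follow from the parameters already used for the radiative decays.

The amplitudes are complete at leading order for the Lagrangian (\ref{L}) with one flavor changing vertex. Higher-order QCD and Yukawa corrections are not included. Further states of a specific ultraviolet completion add their own contributions. In particular, for $E_6$ models the numbers assume that the doublet coupled to the top quark dominates electroweak symmetry breaking and that the other scalars are heavy. For $\Delta=0$ the formulas for $\gamma$, $g$ and $h$ remain valid, while $t\to qZ$ starts at one loop, depends on the renormalized kinetic mixing, and has not been computed here.

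\section*{Appendix}

\subsection*{Two-boson diagrams}

Let $P$ be the internal quark momentum, $l=p-P$, $l'=p'-P$ and $\phi=\bar u'\slashed PP_Lu/U$. The boson $V_n$, with mass ratio $r$, is the one attached to the flavor changing vertex. A term with a factor $1/r$ in which the $V_n$ propagator has been cancelled has no other dependence on $r$. It vanishes by the first rule in Eq.~(\ref{SR}), and we drop all such terms.

For an internal top quark the denominators are $E_0=P^2-1$, $E_1=l'^2-r$ and $E_2=l^2-r'$. We contract $\bar u'\gamma^\alpha P_L(\slashed P+1)\gamma^\beta G'u$ with the two propagator numerators, and use $\bar u'\slashed l'=-\bar u'\slashed P$ and Eq.~(\ref{ward}). The result is $U$ times
\begin{align}
{\cal N}_t={}&4g_R'-2g_L'\phi-\frac{g_L'P^2\phi+g_R'l'^2}{r}+\frac{g_L'E_0(1-\phi)+a'l^2}{r'}\nonumber\\
&+\frac{l\cdot l'}{rr'}\big[g_L'E_0\phi-a'(P^2-\phi)\big].
\end{align}
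Now express $P^2$, $l'^2$ and $l^2$ through the $E_i$, and use $2\,l\cdot l'=E_1+E_2+r+r'-s$. Four groups of terms remain.
\begin{enumerate}
\item Terms with no cancelled denominator. Here $\phi\to y$ after Feynman parametrization, which gives $N_t$ in Eq.~(\ref{Ntq}).
\item Terms proportional to $g_L'E_0$. Since $\langle\phi/E_1E_2\rangle=B^{(1)}$ and $\langle\phi/E_1\rangle=0$, they give
\begin{equation}\label{Wint}
g_L'\left\langle\frac{1}{E_1E_2}\Big[-\frac\phi r+\frac{1-\phi}{r'}+\frac{(l\cdot l')\phi}{rr'}\Big]\right\rangle=\frac{g_L'W}{rr'} .
\end{equation}
\item Terms proportional to $a'E_0$. They give $-a'[(r+r'-s)B^{(0)}+A_0(r)]/(2rr')$.
\item The remaining terms proportional to $a'E_2$. They give $a'(r-\frac12)B_0(0;r,1)/(rr')$.
\end{enumerate}
The last two groups add up to $a'R/(rr')$.

For an internal light quark the denominators are $P^2$, $l^2-r$ and $l'^2-r'$, and
\begin{equation}
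{\cal N}_q=g_q'\Big\{-2\phi+\frac{l^2-1+\phi}{r}+P^2\Big[\frac{1-\phi}{r}-\frac{\phi}{r'}-\frac{(l\cdot l')(1-\phi)}{rr'}\Big]\Big\}.
\end{equation}
The first two terms give $N_q$. In the last, the shift $P\to p+p'-P$ exchanges $l\leftrightarrow-l'$ and $\phi\leftrightarrow1-\phi$. Comparison with Eq.~(\ref{Wint}) shows that it gives $-g_q'W/(rr')$. This proves Eq.~(\ref{w}).

\subsection*{Expansion for a heavy $Z'$}

Take $\Omega_H=\Delta$ and omit the poles, which cancel. By Eq.~(\ref{SR}), constants may be removed from the last bracket of Eq.~(\ref{f}). Let $\bar f$ be $f$ with $B_0(s;1,1)$ deleted and $B_0(0;r,1)$ replaced by $-r\ln r/(r-1)$. For $r=\rho\to\infty$, integrating over $x$ first gives
\begin{equation}
\rho I_0\simeq\ln\rho-1+\beta,\qquad 2\rho I_1\simeq\ln\rho-\tfrac32+\beta .
\end{equation}
The one-boson diagrams therefore contribute to ${\cal H}_L$
\begin{equation}\label{part1}
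\big[(8-2s)(\ln\rho-1+\beta)-2\big]\Omega_R^{tt}+\Big[\tfrac32\ln\rho+\beta-\tfrac94+r_Z\bar f(r_Z)\Big]\Delta .
\end{equation}
Here and below the $Z$ couplings are expressed in units of $b_Z$, so that $(g_L,g_R,g_q,a)=(\zeta,\zeta-1,\zeta,1)$.

For the two-boson diagrams, the first sum rule gives
\begin{equation}\label{diff}
\sum_n\omega_nb_nw(r_n,r')\simeq\frac{\Omega_L^{qt}\Delta}{\rho}\big[\rho\,w(\rho,r')-r_Zw(r_Z,r')\big].
\end{equation}
In the $W$ term the second sum rule applies as well. With $\delta_2\simeq\Omega_L^{tt}-\Omega_L^{qq}$, the bracket weighted by $b_{n'}$ and summed over $n'$ is
\begin{equation}
\frac{\Delta\,\delta_2}{\rho}\big[W(\rho,\rho)-W(\rho,r_Z)-W(r_Z,\rho)+W(r_Z,r_Z)\big]\to-\frac{\Delta\,\delta_2}{2}.
\end{equation}
Indeed, the four values of $W/\rho$ approach $-\frac12\ln\rho$, $\frac58-\frac34\ln\rho$, $\frac14\ln\rho-\frac18$ and $0$.

For the other terms with $n'=2$ we have $R(\rho,\rho)-R(r_Z,\rho)\simeq\rho$, $T(r_Z,\rho)\to0$ and $\rho T(\rho,\rho)\to3\Omega_R^{tt}+\Delta-\delta_2/2$. They give $\Delta(\delta_2/2-3\Omega_R^{tt})$. The dependence on $\delta_2$ cancels against the $W$ term, and the joint contribution to ${\cal H}_L$ is
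\begin{equation}\label{part2}
6\,(v^2/m_t^2)\,\Delta^2\,\Omega_R^{tt}.
\end{equation}

For $n'=1$ we use $B_0(s;\rho,r_Z)\simeq1-\ln\rho+[r_Z\ln(r_Z/\rho)+s/2]/\rho$. In $T$ we integrate first over the parameter that multiplies $\rho$. This yields
\begin{equation}
R(\rho,r_Z)\simeq\Big(r_Z-\frac{1+s}{2}\Big)\ln\rho+R_\infty,\qquad
\rho T(\rho,r_Z)\simeq\Big(3\zeta-2-\frac1{4r_Z}\Big)\ln\rho+T_\infty,
\end{equation}
with
\begin{align}
R_\infty&=\tfrac14s-\tfrac12-\tfrac12r_Z(1+\ln r_Z),\\
T_\infty&=\int_0^1dy\Big[3\zeta-2-2\zeta y-\frac{1-y}{2r_Z}\Big]\ln\frac{1-y}{(1-y)^2+yr_Z}-\zeta(1+\ln r_Z).
\end{align}
The corresponding contribution to ${\cal H}_L$ is
\begin{equation}\label{part3}
-2\Delta\big[R(\rho,r_Z)-R(r_Z,r_Z)\big]+2r_Z\Delta\big[\rho T(\rho,r_Z)-r_ZT(r_Z,r_Z)\big].
\end{equation}
None of these combinations grows faster than $\ln\rho$, so the $1/\rho$ corrections to masses and couplings do not affect them. Adding Eqs.~(\ref{part1}), (\ref{part2}) and (\ref{part3}) proves Eq.~(\ref{H}), with
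\begin{equation}\label{xi}
\xi(\zeta)=\beta-\tfrac94+r_Z\bar f(r_Z)-2\big[R_\infty-R(r_Z,r_Z)\big]+2r_ZT_\infty-2r_Z^2T(r_Z,r_Z).
\end{equation}

\subsection*{Loop integrals}

For $0<r<4$, with $\varphi=\arccos(\sqrt r/2)$, the integrals in Eq.~(\ref{KJ}) are
\begin{align}
K_0&=1-\frac{r(3-r)}{2(1-r)}\ln r-\sqrt{r(4-r)}\,\varphi,\\
K_1&=(r-1)K_0-\frac12-{\rm Li}_2(1-r)+2\varphi^2-\frac{\pi^2}{6},\\
J&=3-2r+2(1-r)^2\big[\ln r-\ln(r-1-i0)\big].
\end{align}
They extend to $r>4$ by analytic continuation. At $r_Z=0.27783$ they equal $0.3445$, $0.0795$ and $1.448+3.277\,i$.

The denominator in Eq.~(\ref{Ij}) is linear in $x$ at fixed $y$, so
\begin{equation}
I_j(A,B,C)=\int_0^1\frac{y^j\,dy}{A-C-(1-s)y}\,\ln\frac{yB+(1-y)(A-y)-i0}{yB+(1-y)(C-ys)} .
\end{equation}
At $s=0.52207$, five-point Gauss quadrature for the smooth logarithms and dilogarithms for the singular ones give
\begin{equation}
\begin{array}{c|ccc}
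 & (r_Z,1,1) & (1,r_Z,r_Z) & (0,r_Z,r_Z)\\\hline
I_0 & 0.873 & 1.552 & 2.066+5.308\,i\\
I_1 & 0.270 & 0.620 & 0.713+1.661\,i
\end{array}
\end{equation}
The terms of Eq.~(\ref{xi}) are then
\begin{gather}
\beta=0.0919,\qquad r_Z\bar f=0.785-1.311\,\zeta,\qquad R_\infty-R(r_Z,r_Z)=0.127,\nonumber\\
2r_ZT_\infty=0.113+0.131\,\zeta,\qquad-2r_Z^2T(r_Z,r_Z)=0.511+(0.470+1.720\,i)\,\zeta ,
\end{gather}
so that $\xi(\zeta)=-1.00-(0.71-1.72\,i)\,\zeta$.

\end{document}
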